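\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Boundary rigidity of nonlocal minimal graphs]
{Boundary rigidity of nonlocal minimal graphs:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Savin and Valdinoci proved that an $s$-minimal graph in~$\R^3$ with
flat exterior datum vanishes to order~$\frac{3+s}2$ at every boundary point where
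it attains the datum. We give a short proof, which works in all dimensions and
yields constants independent of the graph.

One sliding lemma provides both a gradient bound up to the boundary and a
Liouville theorem in the half-space. One explicit barrier then compares the graph
with the solution of a linear equation, and the decay rate follows by summing the
errors over dyadic scales.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary behavior of nonlocal minimal graphs}

A nonlocal minimal graph is smooth inside its domain~\cite{CC19} and has a trace
on the boundary~\cite{DSV16}. This trace may differ from the exterior
datum~\cite{DSV17}, and in the plane it generically does~\cite{DSV20a}. The main
theorem of~\cite{DSV20b} describes the points where the two agree: for a graph
in~$\R^3$ with flat exterior datum, continuity at a single boundary point forces a
horizontal tangent plane there, even if jumps occur arbitrarily close by. The
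purpose of this paper is to give a simpler proof of that theorem.

\subsection{Boundary rigidity}

Fix $s\in(0,1)$. Following~\cite{CRS10}, the $s$-perimeter of a measurable set
$E\subseteq\R^{n+1}$ in a bounded Lipschitz domain~$\Omega$ is
$$ {\rm Per}_s(E;\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}
\frac{dX\,dY}{|X-Y|^{n+1+s}}. $$
The set $E$ is \emph{$s$-minimal} in~$\Omega$ if this quantity is finite and is the
least among the sets that agree with~$E$ outside~$\Omega$. We write
$x=(x',x_n)\in\R^n$ and $X=(x,x_{n+1})\in\R^{n+1}$. A measurable function
$u:\R^n\to\R$ is an \emph{$s$-minimal graph} in an open set $\Omega_0\subseteq\R^n$
if its subgraph $E_u:=\{x_{n+1}<u(x)\}$ is $s$-minimal in every bounded Lipschitz
domain $\Omega\Subset\Omega_0\times\R$.

\begin{theorem}[{\cite[Theorem~1.4]{DSV20b}}]\label{MAIN}
Let $u$ be an $s$-minimal graph in $(-2,2)\times(0,4)$ that vanishes in
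$(-2,2)\times(-h,0)$ for some $h>0$, and set
$f(x_1):=\lim_{x_2\searrow0}u(x_1,x_2)$.
There are $\delta_0\in\left(0,\frac1{100}\right)$ and $C>0$ such that, at every
zero $\zeta_0\in\left(-\frac32,\frac32\right)$ of~$f$,
$$ |u(x)|\le C\,|x-(\zeta_0,0)|^{\frac{3+s}2}
\qquad\text{for all }x\in B_{\delta_0}(\zeta_0,0). $$
In particular, $f'(\zeta_0)=0$.
\end{theorem}

We prove a scale-invariant version in every dimension $n\ge2$, which shows that
$\delta_0$ and~$C$ depend only on $s$ and~$h$. Let
$$ \sigma:=\frac{1+s}2,\qquad B_R^\pm:=\{x\in\R^n:\ |x|<R,\ \pm x_n>0\}. $$
For $R\in(0,\infty]$, let $\cG_R$ be the class of $s$-minimal graphs in~$B_R^+$
that vanish in~$B_R^-$. Nothing is assumed about their values outside~$B_R$.

\begin{theorem}\label{DECAY}
Let $R<\infty$ and $u\in\cG_R$, with $\lim_{t\searrow0}u(te_n)=0$. Then
$$ |u(x)|\le C R^{-\sigma}|x|^{1+\sigma}\qquad\text{for all }x\in B_{cR}^+, $$
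where $c$, $C>0$ depend only on $n$ and~$s$.
\end{theorem}

The main intermediate step is the following Liouville theorem. For $n=2$ and $u$
homogeneous of degree one, it is~\cite[Theorem~1.5]{DSV20b}.

\begin{theorem}\label{LIOU}
If $u\in\cG_\infty$ and $\lim_{t\searrow0}u(te_n)=0$, then $u$ vanishes identically.
\end{theorem}

\subsection{Relation to earlier work}

The proof in~\cite{DSV20b} blows up twice to obtain a cone and classifies the cones
by an argument specific to~$n=2$. It then adapts the boundary Harnack inequality
and improvement of flatness of~\cite{DSV20a}, using a barrier with a corner, and
improves the exponent in a separate step. The same authors recently obtained the
decay estimate in all dimensions~\cite[Theorem~1.2]{DSV26}. They add to this scheme
two boundary Harnack inequalities for the components of the normal. These also give
the $C^{1,\gamma}$ regularity of the trace at jump points, which we do not address.

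Our argument has two parts. In the first, we slide a small deformation of the
subgraph inside the subgraph itself. The deformation is chosen to be conformal at
the contact point, so its effect on the nonlocal mean curvature can be bounded
without any estimate on the surface. The flat datum then forces the set of
directions in which the subgraph is monotone to grow by a fixed amount
(Lemma~\ref{KEY}). Used once, this is a gradient bound. Used repeatedly, it proves
Theorem~\ref{LIOU}. Since homogeneity plays no role, no reduction to cones is needed.

In the second part, we compare a nearly flat graph with a solution of the
linearized equation, by means of a barrier that blows up at the boundary
(Lemma~\ref{APPROX}). The error is superlinear in the flatness. This replaces the
Harnack inequality and the corner barrier, and a single iteration gives the
exponent~$\frac{3+s}2$.

Several ingredients are borrowed. Balls of variable radius and the enlargement of a
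cone of monotonicity come from Caffarelli's work on free boundaries~\cite{Caf87},
and are related to Korevaar's gradient estimate~\cite{Kor86}. Localized translations
of nonlocal minimal sets are used in~\cite{SV13}. That a region of bounded slope
controls the slope elsewhere is the idea behind~\cite{CC19}
and~\cite[Corollary~2.4]{DSV26}; the latter is the result closest to
Lemma~\ref{KEY}. Lemma~\ref{GROWTH} is a version of the sliding of balls
in~\cite[Proposition~3.1]{DSV20a} and~\cite[Lemma~3.4]{DSV20b}. Those two papers
also explain the exponent by the vanishing of the coefficient of~$x_n^\sigma$ in the
linear expansion. Summing differences of solutions at consecutive scales is a
familiar device in Schauder theory, see~\cite{Wan06}.

\subsection{Organization of the paper}

Section~\ref{S2} states the results that we quote. Theorem~\ref{LIOU} is proved in
Section~\ref{S3}. Section~\ref{S4} contains two barrier arguments, which are used in
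Section~\ref{S5} to prove Theorems~\ref{MAIN} and~\ref{DECAY}. Appendix~\ref{APP}
puts a standard linear estimate in the form that we need.

\section{Known facts}\label{S2}

Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $n$
and~$s$. Inclusions between measurable sets are understood up to null sets, and
$\partial E$ is the measure-theoretic boundary. If $u\in\cG_R$, then $-u\in\cG_R$
and $u(r\,\cdot)/r\in\cG_{R/r}$.

With singular integrals taken as principal values, the nonlocal mean curvature is
$$ \cH_E(X):=\int_{\R^{n+1}}\frac{\chi_{E^c}(Y)-\chi_E(Y)}{|Y-X|^{n+1+s}}\,dy. $$
Thus, at a common boundary point,
\begin{equation}\label{COMP}
\cH_F(X)=\cH_E(X)+2\int_{E\setminus F}\frac{dY}{|Y-X|^{n+1+s}}
\qquad\text{if }F\subseteq E.
\end{equation}
Let $G(t):=\int_0^t(1+\rho^2)^{-\frac{n+1+s}2}\,d\rho$ and
$$ \cM u(x):=\int_{\R^n}G\left(\frac{u(y)-u(x)}{|y-x|}\right)\frac{dy}{|y-x|^{n+s}},
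\qquad \cL u(x):=\int_{\R^n}\frac{u(y)-u(x)}{|y-x|^{n+1+s}}\,dy. $$
Integration in the vertical variable gives $\cH_{E_u}(x,u(x))=-2\cM u(x)$ wherever
$u$ is smooth. The operator $\cL$ is a positive multiple of~$-(-\Delta)^\sigma$.

We quote three facts about $s$-minimal sets. In the first two, $u\in\cG_R$
and $E=E_u$.

\begin{itemize}
\item[(F1)] \emph{The function $u$ is smooth in $B_R^+$, and $\cM u=0$ there.}
For locally bounded~$u$, see~\cite[Theorem~1.1]{CC19}
and~\cite[Theorem~5.1]{CRS10}. Local boundedness follows from the density
estimate~\cite[Theorem~4.1]{CRS10}. Indeed, if $X\in\partial E$ and
$B_r(x)\Subset B_R^+$, that estimate gives $|u|>|x_{n+1}|-r$ on a subset of~$B_r(x)$
of measure at least~$cr^n$. Since $u$ is finite, this bounds $|x_{n+1}|$ locally
uniformly in~$x$.

\item[(F2)] \emph{Let $X\in\partial E$, with $x\in B_R$, $x_n=0$ and $x_{n+1}>0$.
Then $\cH_E(X)\le0$, with equality if $X$ is a limit of points of
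$\partial E\cap\{x_n>0\}$.} This is the boundary Euler--Lagrange
inequality~\cite[Theorem~B.9]{BLV19}, which is based on~\cite{CDS16}.

\item[(F3)] \emph{An $L^1_{\rm loc}(\R^{n+1})$ limit of sets that are $s$-minimal in
a ball is $s$-minimal in that ball}~\cite[Theorem~3.3]{CRS10}.
\end{itemize}

We also use the classical theory of the Dirichlet problem for~$\cL$ with bounded
data: solvability in a box, continuity at boundary points near which the datum is
continuous, the maximum principle, interior estimates, and the Poisson formula for
a ball (see~\cite{Lan72,FR24}). The last fact is the linear boundary Schauder
estimate~\cite{Gru15,AR20}, see also~\cite[Theorem~2.7.1]{FR24}.

\begin{itemize}
\item[(F4)] \emph{If $w\in L^\infty(\R^n)\cap C(B_1)$ vanishes in $B_1^-$ and
$\cL w=g$ in~$B_1^+$, then, for $r<1$,}
$$ \|w/x_n^\sigma\|_{C^{0,1}(B_r^+)}\le
C_r\big(\|w\|_{L^\infty(\R^n)}+\|g\|_{C^2(B_1^+)}\big). $$
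\end{itemize}

The equality in (F2) is needed only for the continuity of~$u$ from the inside. We
recall the argument, which is that of~\cite{DSV16} and~\cite[Lemma~3.1]{DSV20b}.

\begin{lemma}\label{TRACE}
If $u\in\cG_R$, then $u|_{B_R^+}$ extends to a continuous map from
$B_R\cap\{x_n\ge0\}$ to $[-\infty,+\infty]$.
\end{lemma}

\begin{proof}
The cluster values of $u|_{B_R^+}$ at a point $x\in B_R\cap\{x_n=0\}$ form an
interval. If it is not a single point, it contains two nonzero real numbers
$t_1<t_2$. By (F2), applied to $u$ or~$-u$, we have $\cH_E(x,t_1)=\cH_E(x,t_2)=0$.
This contradicts~\eqref{COMP} with $F:=E-(t_2-t_1)e_{n+1}$ and $X:=(x,t_1)$.
\end{proof}

From now on, $u$ denotes this extension on $B_R\cap\{x_n=0\}$; we will not need to
know that it is finite everywhere. The hypothesis at the origin in
Theorems~\ref{DECAY} and~\ref{LIOU} becomes $u(0)=0$.

\section{Proof of Theorem~\ref{LIOU}}\label{S3}

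We call $p\in\R^n$ \emph{admissible} for~$u$ if $E_u+t(p,-1)\subseteq E_u$ for all
$t>0$, that is, if $u(x+tp)\ge u(x)-t$ for almost every~$x$. The zero vector is
always admissible. If $p$ is admissible for~$u$, then $-p$ is admissible for~$-u$.
We say that a point $Y$ lies \emph{below the graph} if $y_{n+1}\le u(y)$, and
\emph{strictly below} it if $y_{n+1}<u(y)$.

\begin{lemma}\label{KEY}
Let $u\in\cG_R$, $z\in B_R^+$ and $P:=(z,u(z))$, with $|P|\le R/4$. Let $p$ be
admissible, let $q\in\R^n$ be a unit vector, and let $\kappa\ge1$. Assume that either
\begin{itemize}
\item[(i)] $|u(z)|\le\kappa z_n$, or
\item[(ii)] $u(z)\ge z_n$, $p_n=0$ and $q_n\ge0$.
\end{itemize}
Then, for some $c\in(0,1)$ depending only on $n$, $s$ and~$\kappa$,
\begin{equation}\label{OPEN}
(p+cq)\cdot\nabla u(z)\ge-1.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, constants may depend on~$\kappa$. After a dilation, $z_n=2$ in
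case~(i) and $u(z)=2$ in case~(ii). Then $R\ge8$ and $z_n+|u(z)|\le C$. Let $E:=E_u$,
let $\cB\subset\R^{n+1}$ be the open unit ball centered at~$P$, and let
$$ K:=\{X\in\overline\cB:\ x_n\ge0,\ x_{n+1}\le u(x)\}. $$
In both cases, $K$ is compact and $E\cap\cB\subseteq K\subseteq\overline E$.

It suffices to prove~\eqref{OPEN} for the admissible vectors $\vartheta p$, with
$\vartheta\in(0,1)$. We rename $\vartheta p$ as~$p$, and set $\xi:=(p,-1)$ and
$t_0:=1/(2|\xi|)$. By Lemma~\ref{TRACE}, we have $u(x+tp)\ge u(x)-\vartheta t$ for all
$X\in K$ and $t\in(0,t_0]$. Hence
\begin{equation}\label{STRICT}
X+t\xi\ \text{ lies strictly below the graph, for all $X\in K$ and $t\in(0,t_0]$.}
\end{equation}

\smallskip\noindent\emph{Step 1: sliding.}
For small $\tau>0$, define on $\R^{n+1}$
$$ \beta:=(1-|X-P|^2)_+^2,\qquad \eta:=(|X-P|^2+\tau)\,\beta,\qquad
V:=\beta\,(q,0)+2\eta\,e_n. $$
These are $C^{1,1}$ and supported in~$\overline\cB$. Uniformly in~$\tau$, the function
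$\sqrt\eta$ is Lipschitz and $|\nabla\beta|\le4\sqrt\eta$, so that
\begin{equation}\label{CUT}
|\nabla\sqrt\eta|+|D^2\eta|+|D^2V|\le C,\qquad |\nabla\eta|+|DV|\le C\sqrt\eta.
\end{equation}
For $t\in[0,t_0]$, consider the points
\begin{equation}\label{FAM}
Y=X+\tau\big(V(X)+\eta(X)\,\omega\big)+t\xi,\qquad
X\in K,\quad\omega\in\R^{n+1},\quad|\omega|\le1.
\end{equation}
They satisfy $|Y-P|<2$ and $y_n\ge0$, with $y_n>0$ when $X\in\cB$. In case~(i) this
is because $z_n=2$, and in case~(ii) because $y_n\ge x_n+\tau\eta(X)$.

If $\tau$ is small (depending on $u$ and~$p$), then by~\eqref{STRICT} and compactness
all these points lie below the graph when $t=t_0$. From now on, let $t\in[0,t_0]$ be
the least value for which they all lie below the graph. We claim that
\begin{equation}\label{CLAIM}
t\le C_0\tau,
\end{equation}
with $C_0>1$ depending only on $n$, $s$ and~$\kappa$.

This implies the lemma. Indeed, the choice $X=P$, $\omega=0$ gives
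$$ u(z+\tau q+2\tau^2e_n+tp)\ge u(z)-t. $$
Dividing by $\tau$ and letting $\tau\to0$ along a subsequence, we obtain
$$ q\cdot\nabla u(z)+\mu\,\big(p\cdot\nabla u(z)+1\big)\ge0 $$
for some $\mu\in[0,C_0]$. The term in brackets is nonnegative since $p$ is
admissible. So we may replace $\mu$ by~$C_0$, which gives~\eqref{OPEN} with $c=1/C_0$.

To prove~\eqref{CLAIM}, we may assume that $t>0$. Then some pair $(X_0,\omega_0)$
in~\eqref{FAM} produces a point~$Y_0$ on the graph. By~\eqref{STRICT}, $X_0\in\cB$.
Hence $Y_0$ lies over~$B_R^+$, and $\cH_E(Y_0)=0$. Also $|\omega_0|=1$, since otherwise
we could increase the last coordinate of~$\omega_0$ and cross the graph.

\smallskip\noindent\emph{Step 2: a deformation that is conformal at~$X_0$.}
Let $\ell:=\sqrt{\eta(X_0)}>0$ and
$$ J:=I+\tau D(V+\eta\,\omega_0)(X_0). $$
By~\eqref{CUT}, $|J-I|\le C\tau\ell$. By rotating in a plane that contains $\omega_0$
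and $J^\top\omega_0$ and then dilating, we find a matrix~$T$, equal to a rotation
times a number $\lambda>0$, such that
$$ T^\top\omega_0=J^\top\omega_0\qquad\text{and}\qquad|T-I|\le C\tau\ell. $$
The matrix $\Gamma:=(T-J)/(\tau\ell)$ has norm at most a constant~$C_1\ge1$, and its
range is orthogonal to~$\omega_0$. Therefore the vector field
$$ \omega(X):=\frac{\ell\,\omega_0+\Gamma(X-X_0)}{\sqrt{\ell^2+C_1^2|X-X_0|^2}} $$
satisfies $|\omega|\le1$, $\omega(X_0)=\omega_0$ and $D\omega(X_0)=\Gamma/\ell$. Define
$$ \Phi(X):=X+\tau\big(V(X)+\eta(X)\,\omega(X)\big)+t\xi. $$
Then $\Phi(X_0)=Y_0$ and $D\Phi(X_0)=J+\tau\ell\,\Gamma=T$. For $j=0,1,2$, scaling
and~\eqref{CUT} give
$$ |D^j\omega(X)|\le C(\ell+|X-X_0|)^{-j},\qquad
|D^j\eta(X)|\le C(\ell+|X-X_0|)^{2-j}. $$
Hence $\|V+\eta\,\omega\|_{C^{1,1}}\le C$, independently of~$\ell$. For small~$\tau$,
the map $\Phi$ is thus a diffeomorphism of~$\R^{n+1}$, and
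\begin{equation}\label{DPHI}
|D\Phi(X)-T|\le C\tau\min\{1,|X-X_0|\}.
\end{equation}

We have $\Phi(E\cap\cB)\subseteq E$ by the choice of~$t$, and
$\Phi(E\setminus\cB)\subseteq E+t\xi\subseteq E$ since $p$ is admissible.
So $\Phi(E)\subseteq E$. As $Y_0\in\partial E$, the point $X_0$ cannot be interior
to~$E$. Thus $X_0\in\partial E$, and $\cH_E(X_0)\le0$ by (F1) or~(F2).

\smallskip\noindent\emph{Step 3: comparison of the curvatures.}
Since $T/\lambda$ is a rotation, \eqref{DPHI} gives
$$ \frac{\det D\Phi(X)}{|\Phi(X)-Y_0|^{n+1+s}}
=\frac{\lambda^{-s}+O\big(\tau\min\{1,|X-X_0|\}\big)}{|X-X_0|^{n+1+s}}. $$
The error term is integrable, because $0<s<1$. Changing variables, we find
\begin{equation}\label{UP}
\cH_{\Phi(E)}(Y_0)\le\lambda^{-s}\cH_E(X_0)+C\tau\le C\tau.
\end{equation}
The principal values do correspond: the image of the ball of radius $r$ about~$X_0$
differs from the ball of radius $\lambda r$ about~$Y_0$ within a shell of
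width~$O(r^2)$, which contributes~$O(r^{1-s})$.

Now we use the flat datum. Let $D:=B_{1/2}(z',-2)\subset\R^n$. Both $D$ and $D+tp$ lie
in~$B_R^-$. The set $D\times(0,t)$ meets neither $E$ nor~$\cB$, so its image
under~$\Phi$ is $(D+tp)\times(-t,0)$ and is contained in $E\setminus\Phi(E)$. This
image has measure $ct$ and lies within distance $C$ of~$Y_0$. By~\eqref{COMP},
$$ \cH_{\Phi(E)}(Y_0)\ge\cH_E(Y_0)+ct=ct. $$
Together with~\eqref{UP}, this proves~\eqref{CLAIM}.
\end{proof}

The case $p=0$ gives a one-sided Lipschitz bound up to the boundary.

\begin{corollary}\label{LIP}
There is $M\ge1$, depending only on $n$ and~$s$, such that every $u\in\cG_R$ satisfies
$$ \min\{u(x),R/8\}\le u_+(y)+M|x-y|
\qquad\text{for all $x$, $y\in B_{R/8}^+$ with $x_n\le y_n$.} $$
\end{corollary}

\begin{proof}
Apply Lemma~\ref{KEY}, with $p=0$, $\kappa=1$ and $q=(y-x)/|y-x|$, at the points of
the segment from $x$ to~$y$ where $0<u<R/8$. It shows that $\min\{u_+,R/8\}$ decreases
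along this segment at rate at most $M:=1/c$.
\end{proof}

Next, we show that $u$ grows at most linearly from a zero of its trace.

\begin{lemma}\label{GROWTH}
There is $A\ge1$, depending only on $n$ and~$s$, such that if $u\in\cG_R$ and
$u(0)=0$, then $|u(x)|\le A|x|$ in~$B_{R/(8A)}$.
\end{lemma}

\begin{proof}
Let $\rho:=1/(8M)$ and $\delta:=1/A\le\rho/2$. If the claim fails, then, after a
dilation and a change of sign, we have $R>8$ and $u(z)>1$ at some point with
$|z|=\delta$ and $z_n>0$. By Corollary~\ref{LIP},
$$ u\ge\tfrac12\qquad\text{in }B_{3\rho}\cap\{x_n\ge\delta\}. $$
For $t\in(0,\delta]$, let $\cB_t\subset\R^{n+1}$ be the closed ball of radius~$\rho$
centered at $(\rho+t)e_n+\delta e_{n+1}$. Its part in $\{x_n\ge\delta\}$, which is the
whole ball when $t=\delta$, lies strictly below the graph. On the other hand, $\cB_t$
contains $te_n+\delta e_{n+1}$, which lies above the graph for small~$t$ because
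$u(0)=0$. So, for some $t>0$, the ball $\cB_t$ touches the graph from below at a
point~$Y$ with $0<y_n<\delta$. In particular, $|Y|\le C\sqrt\delta$.

The set $E_u\setminus\cB_t$ contains $W:=\{|X|<1,\ x_n<0,\ x_{n+1}<0\}$. By (F1)
and~\eqref{COMP},
$$ C\rho^{-s}=\cH_{\cB_t}(Y)\ge2\int_W\frac{dX}{|X-Y|^{n+1+s}}\ge c\,\delta^{-s/2}. $$
This is false if $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LIOU}]
Let $q$ be a unit vector with $q_n=0$, and let $p$ be an admissible multiple of~$q$.
Lemma~\ref{KEY} with $\kappa=1$ gives~\eqref{OPEN} at every $z$ with $z_n>0$. Indeed,
we use~(i) if $|u(z)|\le z_n$, we use~(ii) if $u(z)\ge z_n$, and we use~(ii) for
$-u$, $-p$, $-q$ if $u(z)\le-z_n$. Integrating along lines parallel to~$q$, we see that
$p+cq$ is admissible. By induction from $p=0$, the vector $jcq$ is admissible for every
positive integer~$j$, and hence $q\cdot\nabla u\ge0$. The same holds for~$-q$, so $u$
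depends only on~$x_n$.

Lemma~\ref{GROWTH} now gives $|u|\le A|x_n|$. Thus $u$ is continuous in~$\R^n$, and~(i)
holds with $\kappa=A$ throughout $\{x_n>0\}$. The same induction therefore applies to
$q=\pm e_n$. It shows that $u$ is constant, hence zero.
\end{proof}

\begin{corollary}\label{FLAT}
For every $\e>0$ there is $r\in(0,1)$, depending only on $n$, $s$ and~$\e$, such that
if $u\in\cG_R$ and $u(0)=0$, then $|u(x)|\le\e|x|$ in~$B_{rR}$.
\end{corollary}

\begin{proof}
Otherwise, after dilations and changes of sign, there are $u_k\in\cG_{R_k}$, with
$R_k\to\infty$ and $u_k(0)=0$, and unit vectors $z^{(k)}\in\{x_n>0\}$ with
$u_k(z^{(k)})>\e$. By Lemma~\ref{GROWTH} and case~(i) of Lemma~\ref{KEY} with $p=0$,
a subsequence converges locally uniformly in $\{x_n>0\}$ to a function~$u$ with
$|u(x)|\le A|x|$. Extended by zero, $u$ belongs to~$\cG_\infty$ by~(F3). So $u=0$ by
Theorem~\ref{LIOU}. But Corollary~\ref{LIP} gives
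$u_k\big(z^{(k)}+\frac{\e}{2M}e_n\big)\ge\frac\e2$ for large~$k$, a contradiction.
\end{proof}

\section{Two barriers}\label{S4}

Let $Q:=(-1,1)^{n-1}\times(0,1)$. Let $d_1,\dots,d_{2n}$ be the signed distances to the
hyperplanes of its faces, positive in~$Q$, and let $d:=\min_i d_i$. For
$\gamma\in[0,1)$, homogeneity gives
$$ \cL\big(d_i^{-\gamma}\chi_{\{d_i>0\}}\big)=-c(\gamma)\,d_i^{-\gamma-1-s}
\qquad\text{in }\{d_i>0\}. $$
The number $c(\gamma)$ is continuous in~$\gamma$, and clearly $c(0)>0$. We fix
$\gamma\in\left(0,\frac12\right]$ with $c(\gamma)>0$. Then
\begin{equation}\label{BAR}
b:=\sum_{i=1}^{2n}d_i^{-\gamma}\chi_{\{d_i>0\}}
\qquad\text{satisfies}\qquad\cL b\le-c\,d^{-\gamma-1-s}\quad\text{in }Q.
\end{equation}
Since $b$ blows up on~$\partial Q$, it allows us to compare $u$ with a solution of the
linear equation without any modulus of continuity for~$u$.

\begin{lemma}\label{APPROX}
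Let $2n\le R<\infty$ and $R^{-\sigma}\le\e\le1$. Let $u\in\cG_R$ satisfy
$$ |u(x)|\le\e\max\{|x|,|x|^{1+\sigma}\}\qquad\text{in }B_R, $$
and set $\bar u:=u\chi_{B_R^+}$. Then there is $v\in L^\infty(\R^n)\cap C(B_1)$ such
that $v=\bar u$ outside~$Q$, $\cL v$ is constant in~$Q$, and
\begin{equation}\label{ERR}
|u-v|\le C\e^{1+\gamma}d^{-\gamma}\qquad\text{in }Q.
\end{equation}
\end{lemma}

\begin{proof}
The function $N(t):=t-G(t)$ is odd, and $|N'(t)|\le C\min\{t^2,1\}$. Hence
\begin{equation}\label{NN}
|N'(t)|\le C|t|^{1/2},\qquad|N(t)|\le C|t|^{3/2}.
\end{equation}
Let $U:=B_{2n}$, so that $|y-x|\ge|y|/2$ for $x\in\overline Q$ and $y\notin U$.
A subscript on $\cM$ or~$\cL$ indicates the domain of integration.

\smallskip\noindent\emph{Step 1: the tail is linear up to a constant.}
Let $g:=\cL_{U^c}\bar u(0)-\cM_{U^c}u(0)$. We estimate how the integrand of
$\cL_{U^c}\bar u-\cM_{U^c}u$ varies when the base point moves along the segment from
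$(0,0)$ to $(x,u(x))$, with $x\in Q$.

For $y\in B_R\setminus U$, the integrand is $N(m)|y-x|^{-n-s}$, where $m$ is the
difference quotient. We have $|m|\le C\e|y|^\sigma$, and $m$ varies by at most
$C\e|y|^{\sigma-1}$. By~\eqref{NN}, the integrand varies by at most
$C(\e|y|^\sigma)^{3/2}|y|^{-n-1-s}$. For $|y|\ge R$, it varies by at most
$C|y|^{-n-1-s}$, since $\bar u(y)=0$ and both $G(m)$ and $(1+|m|)G'(m)$ are bounded.
Now $\frac32\sigma<1+s$ and $R^{-1-s}\le\e^2$. Integrating in~$y$ and using $\cM u=0$,
we obtain
\begin{equation}\label{EQ}
|\cM_Uu+\cL_{U^c}\bar u-g|\le C\e^{3/2}\qquad\text{in }Q.
\end{equation}

\smallskip\noindent\emph{Step 2: the linear solution.}
Let $v$ be the bounded solution of $\cL v=g$ in~$Q$ with $v=\bar u$ outside~$Q$. It is
continuous in~$B_1$, since $\bar u=0$ in $B_1\setminus Q$. In~$Q$ we have
$\cL(v\chi_U)=-\psi$, where
$$ \psi(x):=\int_{U^c}\frac{\bar u(y)}{|y-x|^{n+1+s}}\,dy-g. $$
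Differentiation under the integral gives $|\nabla\psi|+|D^2\psi|\le C\e$ in~$Q$.

Since $|u|\le C\e$ in~$U$, a paraboloid $C\e|x-e_n/2|^2+{\rm const}$, with $C$ large,
lies above $u$ in~$U$ and touches it at a point of $B_{1/4}(e_n/2)$. As $G$ is odd,
increasing and Lipschitz, we have $\cM_Uu\le C\e$ at that point, and so $\psi\ge-C\e$
there by~\eqref{EQ}. Touching from below gives a point where $\psi\le C\e$. Thus
$\|\psi\|_{C^2(Q)}\le C\e$. The maximum principle and the interior estimates, applied
to~$v\chi_U$, yield
\begin{equation}\label{VEST}
|v|\le C\e\quad\text{in }U,\qquad|D^jv|\le C\e\,d^{-j}\quad\text{in }Q,\quad j=1,2.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
Let $\phi:=v+\Lambda\e^{1+\gamma}b$, with $\Lambda$ large. The constants below do not
depend on~$\Lambda$. By symmetry, it suffices to show that $u\le\phi$ in~$Q$.

Suppose not. The function $\bar u-\phi$ is nonpositive outside~$Q$ and tends to
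$-\infty$ as we approach $\partial Q$ from inside. So it has a positive global maximum
at some $x\in Q$. Let $\rho:=d(x)$. Since $\phi(x)<u(x)$, we have
$$ \Lambda\e^{1+\gamma}\rho^{-\gamma}\le u(x)-v(x)\le C\e. $$
This gives $\e\le\rho$ if $\Lambda$ is large. With~\eqref{VEST}, it also gives
$$ |\phi|\le C\e(1+\rho^\gamma b)\quad\text{in }U,\qquad
|D^j\phi|\le C\e\rho^{-j}\quad\text{in }B_{\rho/2}(x),\quad j=0,1,2. $$
We estimate $\cL_U\phi-\cM_U\phi$ at~$x$ by~\eqref{NN}, pairing the points $x\pm h$ when
$|h|<\rho/2$:
\begin{align*}
|\cL_U\phi(x)-\cM_U\phi(x)|
&\le C\int_{|h|<\frac\rho2}\Big(\frac\e\rho\Big)^{\frac12}\frac{\e|h|}{\rho^2}\,
\frac{dh}{|h|^{n+s}}
+C\e^{\frac32}\int_{|h|>\frac\rho2}
\frac{(1+\rho^\gamma b(x+h))^{\frac32}}{|h|^{n+s+\frac32}}\,dh\\
&\le C(\e/\rho)^{3/2}\rho^{-s}.
\end{align*}
For the last integral, we summed over dyadic annuli, using that the mean of~$b^{3/2}$
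on any ball of radius~$r$ is at most $Cr^{-3\gamma/2}$.

Finally, $\bar u(y)-\bar u(x)\le\phi(y)-\phi(x)$ for all~$y$. Therefore \eqref{EQ}
and~\eqref{BAR} give
\begin{align*}
0&\le\cM_U\phi(x)+\cL_{U^c}\phi(x)-g+C\e^{3/2}
\le\cL\phi(x)-g+C(\e/\rho)^{3/2}\rho^{-s}\\
&\le\big(-c\Lambda(\e/\rho)^{1+\gamma}+C(\e/\rho)^{3/2}\big)\,\rho^{-s}.
\end{align*}
Since $\e\le\rho$ and $\gamma\le\frac12$, the last expression is negative for
large~$\Lambda$, a contradiction.
\end{proof}

Estimate~\eqref{ERR} degenerates near $\{x_n=0\}$. There we use a paraboloid as a
barrier.

\begin{lemma}\label{LAYER}
Let $\delta\in\left(0,\frac1{16}\right]$, and let $u\in\cG_2$ satisfy $|u|\le\delta$
in~$B_1$. Then
$$ \sup_{B_{1/4}}|u|\le\sup_{B_{1/2}\cap\{x_n\ge\delta\}}|u|+C\delta^{1+s}. $$
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound $u(z)$ for $z\in B_{1/4}^+$ with $u(z)>0$. Let
$m\ge u(z)$ be the maximum of $u-|\cdot-z|^2$ on~$\overline{B_1^+}$, attained at~$x$.
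Then $u(x)\ge u(z)$ and $|x-z|^2\le\delta$, so $x\in B_{1/2}$. If $x_n\ge\delta$, we
are done.

If $x_n<\delta$, let $X:=(x,u(x))$ and
$$ F:=\{y_{n+1}<m+|y-z|^2\}\cup\{|y|\ge1\}. $$
Then $E_u\subseteq F$, $X\in\partial F$ and $\cH_F(X)\ge-C$. The set $F\setminus E_u$
contains $\big((x',0)+B_\delta^-\big)\times(0,u(z))$, which lies within
distance~$C\delta$ of~$X$. By (F1), (F2) and~\eqref{COMP},
$$ 0\ge\cH_{E_u}(X)\ge-C+c\,u(z)\,\delta^{-1-s}. $$
Hence $u(z)\le C\delta^{1+s}$.
\end{proof}

\section{Proof of Theorems~\ref{MAIN} and~\ref{DECAY}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{DECAY}]
Let $r$ be given by Corollary~\ref{FLAT} with $\e=1$, and dilate $B_{rR}$ to~$B_1$.
Then $u\in\cG_1$ and $|u(x)|\le|x|$ in~$B_1$. Set $r_k:=2^{-k}$ and
$$ \e_k:=r_k^\sigma+\sup_{x\in B_1^+}\frac{|u(x)|}{|x|}
\min\left\{1,\frac{r_k^\sigma}{|x|^\sigma}\right\}. $$
We have $\e_k/2\le\e_{k+1}\le\e_k$. By Corollary~\ref{FLAT}, $\e_k\to0$ at a rate that
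depends only on $n$ and~$s$. The theorem follows once we show that
$\e_k\le Cr_k^\sigma$.

Let $\delta_k:=\e_k^{\frac{1+\gamma}{1+\gamma+s}}$ and
$\theta:=\frac{s\gamma}{1+\gamma+s}\in(0,\gamma)$, so that
\begin{equation}\label{BAL}
\e_k^{1+\gamma}\delta_k^{-\gamma}=\delta_k^{1+s}=\e_k^{1+\theta}.
\end{equation}
Fix $k_0$, depending only on $n$ and~$s$, such that $2^{k_0}\ge2n$ and
$\e_k\le\delta_k\le\frac1{16}$ for $k\ge k_0$. From now on $k\ge k_0$, and
$$ S_k:=\sum_{j=k_0}^k\e_j^{1+\theta}r_j^{-\sigma}. $$
Note that $c\le S_k\le Cr_k^{-\sigma}$ and $\e_k^{1+\theta}\le r_k^\sigma S_k$.

\smallskip\noindent\emph{Step 1: expansion at scale~$r_k$.}
Apply Lemma~\ref{APPROX} to $u(r_k\,\cdot)/r_k$, with $R=2^k$ and $\e=\e_k$, and scale
back. We obtain a function~$v_k$, equal to $u\chi_{B_1^+}$ outside~$r_kQ$, such that
$\cL v_k$ is constant in~$r_kQ$ and
$$ \|v_k-u\chi_{B_1^+}\|_{L^1(\R^n)}\le C\e_k^{1+\gamma}r_k^{n+1},\qquad
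|u-v_k|\le C\e_k^{1+\gamma}r_k\Big(\frac{r_k}{x_n}\Big)^\gamma
\quad\text{in }B_{r_k/2}^+. $$
Let $w_{k_0}:=v_{k_0}$, and $w_k:=v_k-v_{k-1}$ for $k>k_0$. Then $\cL w_k$ is constant
in~$B_{r_k}^+$ and $\|w_k\|_{L^1(\R^n)}\le C\e_k^{1+\gamma}r_k^{n+1}$ (for $k=k_0$,
because $\e_{k_0}\ge r_{k_0}^\sigma\ge c$). By Lemma~\ref{LIN}, rescaled, there are
numbers~$a_k$ such that
$$ |a_k|\le C\e_k^{1+\gamma}r_k^{1-\sigma},\qquad
|w_k-a_kx_n^\sigma|\le C\e_k^{1+\gamma}r_k^{-\sigma}|x|^{1+\sigma}
\quad\text{in }B_{r_k/2}^+. $$
Summing, and setting $\alpha_k:=a_{k_0}+\dots+a_k$, we get
\begin{equation}\label{EXP}
|u-\alpha_kx_n^\sigma|\le Cr_k^{1+\sigma}S_k
+C\e_k^{1+\gamma}r_k\Big(\frac{r_k}{x_n}\Big)^\gamma\qquad\text{in }B_{r_k/2}^+.
\end{equation}

\smallskip\noindent\emph{Step 2: removal of the term~$\alpha_kx_n^\sigma$.}
Evaluating~\eqref{EXP} at $x=r_ke_n/4$ and using $|u(x)|\le|x|$, we find
$|\alpha_k|\le Cr_k^{1-\sigma}\to0$. Consequently,
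$$ |\alpha_k|=\Big|\sum_{j>k}a_j\Big|\le C\e_k^{1+\gamma}r_k^{1-\sigma}. $$
By \eqref{BAL} and~\eqref{EXP}, it follows that $|u|\le Cr_k^{1+\sigma}S_k$ in
$B_{r_k/2}\cap\{x_n\ge\delta_kr_k\}$. Lemma~\ref{LAYER}, applied to
$u(r_k\,\cdot)/r_k$ with $\delta=\delta_k$, and~\eqref{BAL} then give
\begin{equation}\label{SUP}
|u|\le Cr_k^{1+\sigma}S_k\qquad\text{in }B_{r_k/4}.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.}
We claim that
\begin{equation}\label{REC}
\e_k\le Cr_k^\sigma S_k.
\end{equation}
In the definition of~$\e_k$, the first term and the points with $|x|\ge r_{k_0}/4$
contribute at most $Cr_k^\sigma\le Cr_k^\sigma S_k$. Any other point satisfies
$r_j/8\le|x|<r_j/4$ for some $j\ge k_0$, and then $|u(x)|/|x|\le Cr_j^\sigma S_j$
by~\eqref{SUP}. If $j\le k$, its contribution is at most
$Cr_k^\sigma S_j\le Cr_k^\sigma S_k$. If $j>k$, we use that
$$ r_j^\sigma S_j\le r_k^\sigma S_k
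+\e_k^{1+\theta}\sum_{i=k+1}^j\Big(\frac{r_j}{r_i}\Big)^\sigma\le Cr_k^\sigma S_k. $$
This proves~\eqref{REC}. As a consequence,
$$ S_{k+1}=S_k+\e_{k+1}^{1+\theta}r_{k+1}^{-\sigma}\le(1+C\e_k^\theta)\,S_k. $$
The factor $1+C\e_k^\theta$ is at most $2^{\sigma/2}$ beyond an index that depends only
on $n$ and~$s$. Hence $S_k\le Cr_k^{-\sigma/2}$, and $\e_k\le Cr_k^{\sigma/2}$
by~\eqref{REC}. It follows that $\prod_k(1+C\e_k^\theta)\le C$, so $S_k\le C$.
Using~\eqref{REC} once more, we conclude that $\e_k\le Cr_k^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $R:=\min\{h,\frac12\}$. If $|\zeta_0|<\frac32$ and $f(\zeta_0)=0$, then
$u(\cdot+(\zeta_0,0))$ belongs to~$\cG_R$ and satisfies the hypothesis of
Theorem~\ref{DECAY}. Since $1+\sigma=\frac{3+s}2$, this gives the required estimate for
$x_2>0$, with $\delta_0:=\min\{cR,R,\frac1{200}\}$ and a constant that depends only on
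$s$ and~$h$. For $x_2<0$ the estimate is trivial. Letting $x_2\searrow0$, we obtain
$|f(x_1)|\le C|x_1-\zeta_0|^{\frac{3+s}2}$ for $|x_1-\zeta_0|<\delta_0$. This covers the
line $x_2=0$ and shows that $f'(\zeta_0)=0$.
\end{proof}

\appendix

\section{An integral form of the linear boundary estimate}\label{APP}

\begin{lemma}\label{LIN}
Let $w\in L^1(\R^n)\cap L^\infty(\R^n)\cap C(B_1)$ vanish in $\{x_n\le0\}$, and assume
that $\cL w$ is constant in~$B_1^+$. Then there is $a\in\R$ such that
$$ |a|\le C\|w\|_{L^1(\R^n)},\qquad
|w-ax_n^\sigma|\le C\|w\|_{L^1(\R^n)}\,|x|^{1+\sigma}\quad\text{in }B_{1/2}^+. $$
\end{lemma}

\begin{proof}
We may assume that $\|w\|_{L^1(\R^n)}=1$. Testing against a fixed function in
$C_c^\infty(B_1^+)$ gives $|\cL w|\le C$ in~$B_1^+$. For $r\in\left(\frac78,1\right)$,
let $h_r\ge0$ solve $\cL h_r=-C$ in~$B_r$, with $h_r=|w|$ outside~$B_r$. The maximum
principle in~$B_r^+$ and the Poisson formula give
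$$ |w(x)|\le h_r(x)\le C+C\int_{|y|>r}\frac{|w(y)|}{(|y|-r)^\sigma}\,dy
\qquad\text{for }x\in B_{3/4}. $$
Averaging in~$r$, we find that $|w|\le C$ in~$B_{3/4}$. Moreover,
$\cL(w\chi_{B_{3/4}})$ has norm at most~$C$ in $C^2(B_{2/3}^+)$, since the discarded
part of~$w$ has $L^1$ norm at most one. By~(F4), rescaled,
$\|w/x_n^\sigma\|_{C^{0,1}(B_{1/2}^+)}\le C$. We take $a$ to be the limit of
$w/x_n^\sigma$ at the origin.
\end{proof}

\end{document}
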